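\documentclass[pre,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Equivalent linearization converges at every amplitude in a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that equivalent linearization, iterated at fixed amplitude and with its linear counterterm evaluated on the new iterate, converges geometrically to the exact frequency and waveform of any oscillator with a convex potential. The nonlinearity need not be weak or smooth, and the error bounds are explicit. For $\ddot x+x+\varepsilon x^p=0$, with $p$ odd and any $\varepsilon>0$, each step contracts the error by a factor of at most $p/(p+1)$. The asymptotic factor is at most $2(1-\ln2)<0.62$, whatever the values of $p$ and $\varepsilon$. At weak nonlinearity, $n$ steps determine the frequency through order $\varepsilon^{2n+1}$. For the hardening Duffing oscillator we also prove that the usual, fully explicit recursion converges at all amplitudes.
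\end{abstract}

\maketitle

\section{Introduction}

The frequency of a linear oscillator does not depend on its amplitude. Nonlinearity destroys this property, and much of classical perturbation theory is concerned with calculating the resulting shift. The expansions are built for weak nonlinearity, yet some of the methods behind them remain accurate far outside that regime. It is then natural to ask whether such a method, if continued indefinitely, arrives at the true motion.

The equivalent linearization of Kryloff and Bogoliuboff~\cite{KB} is a case in point. It replaces a nonlinear spring by a linear one that produces the same fundamental harmonic, and is traditionally regarded as a first order method. Chattopadhyay and Chakraborty~\cite{CC} fed the corrected waveform back into it and obtained the second order frequency corrections of anharmonic oscillators and of the van der Pol oscillator. They pointed out that the process can be continued, but did not study its error or its convergence. Their recursion is a close relative of those of Duffing~\cite{Duffing,Stoker} and Mickens~\cite{Mickens87}. Variants of these are widely applied to strongly nonlinear oscillators, where they are usually justified by comparing the first few iterates with a known solution~\cite{LimWu,MickensBook,MH}.

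Several neighbouring convergence results are available. Successive approximations with the resonant harmonic removed converge when the nonlinearity is small enough~\cite{Hale}. Harmonic balance can be justified near an isolated periodic solution when enough harmonics are retained~\cite{Urabe,GG12}, and its low order approximations to the period function have been studied in detail~\cite{GG13}. Iterations of Petviashvili type have been analysed for power nonlinearities at a prescribed frequency or wave speed~\cite{Olson,LeP}. Amore and Fern\'andez~\cite{AF} expanded the period integral in a series that converges at all energies of bounded motion; that method bypasses the equation of motion and gives the period rather than the waveform. We know of no earlier proof that iterated equivalent linearization converges at arbitrary amplitude.

We give such a proof for all convex potentials. It uses Hilbert's projective metric~\cite{Birkhoff,Bushell} and the infinitesimal form of that metric~\cite{Nussbaum}. The standard contraction theorems require a nonlinearity of degree at most one, and so do not apply to a hard spring. The new ingredients are to measure the displacement from the turning point, and an inequality, Eq.~(\ref{key}), that makes the iteration contractive in this variable. We begin by recalling the method.

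\section{Equivalent linearization as an iteration}

Consider
\begin{equation}
\ddot x+f(x)=0,\qquad x(0)=A>0,\quad \dot x(0)=0, \label{osc}
\end{equation}
where $f$ is odd, continuous and nondecreasing on $[-A,A]$, and $f(A)>0$. The potential $F(x)=\int_0^xf$ is thus symmetric and convex. Asymmetric wells are reduced to this case in Sec.~\ref{sec:anh}. We write
\begin{equation}
f(x)=\omega^2x+g(x),\qquad \omega\ge0,\quad g\ \text{nondecreasing on }[0,A],\quad g(A)>0. \label{split}
\end{equation}
The choice $\omega=0$ is always allowed. For the force $x+\varepsilon x^p$ we take $\omega=1$.

Let $\tau=\Omega t$ and $T=\pi/2$. A prime on a function of $\tau$ denotes $d/d\tau$. A waveform is specified on $[0,T]$ and is continued so as to be even about $0$ and odd about $T$. It then contains only the harmonics $\cos k\tau$ with $k$ odd, and we denote the coefficient of $\cos k\tau$ in a function $y$ by $[y]_k$. The exact frequency and waveform are denoted by $\Omega_*$ and $x_*(\tau)$.

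Equation~(\ref{osc}) can be written as $\Omega^2(x''+x)=(\Omega^2-\omega^2)x-g(x)$. The first term on the right is a linear counterterm, and it cancels the fundamental harmonic of $g(x)$ when
\begin{equation}
\Omega^2=\omega^2+\frac{[g(x)]_1}{[x]_1}. \label{KB}
\end{equation}
With $x=A\cos\tau$ this is the classical first order result. To go further, one finds a new waveform $X$ from the old waveform $x$ by solving
\begin{equation}
\Omega^2(X''+X)=(\Omega^2-\omega^2)x-g(x), \label{explicit}
\end{equation}
with $\Omega$ given by Eq.~(\ref{KB}). This leaves a multiple of $\cos\tau$ in $X$ undetermined. In Ref.~\cite{CC} the fundamental $[X]_1$ is held at a fixed value $a$, whereas Mickens~\cite{Mickens87} imposes $X(0)=A$.

\section{Two problems and their resolutions}\label{sec:main}

The \emph{first problem} is that at strong nonlinearity the fundamental $a$ need not identify the orbit. To see this, take $f=x+x^p$ and let $p\to\infty$ through odd integers. If $A<1$ the motion becomes harmonic, so $a\to A$. If $A>1$, the speed at $x\in[0,A)$ divided by the maximum speed is $[1-F(x)/F(A)]^{1/2}$. This tends to $1$, and by convexity it is at least $(1-x/A)^{1/2}$. Dominated convergence in the integral for the elapsed time shows that the waveform becomes triangular, so $a\to8A/\pi^2$. Hence, for large $p$, the value of $a$ at $A=0.95$ exceeds its value at $A=1.05$.

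On the other hand, $a$ is continuous in $A$ and tends to $0$ with $A$. Also $a\ge8A/\pi^2$, since $x_*$ is concave on $[0,T]$. Some values of $a$ therefore belong to at least three different orbits, and each of these is a fixed point of the recursion at that $a$. We resolve this problem by holding the true amplitude $A$ fixed.

The \emph{second problem} is to control the iterates when there is no small parameter. We resolve it by evaluating the counterterm in Eq.~(\ref{explicit}) on the new waveform. One step of the method is then
\begin{equation}
\Omega^2X''+\omega^2X=-g(x),\qquad X(0)=A,\quad X'(0)=0,\quad X(T)=0,\quad \Omega>\omega, \label{step}
\end{equation}
where both $X$ and $\Omega$ are unknown. In terms of harmonics,
\begin{equation}
X=\sum_{k\ \rm odd}\frac{[g(x)]_k\cos k\tau}{k^2\Omega^2-\omega^2},\qquad
\sum_{k\ \rm odd}\frac{[g(x)]_k}{k^2\Omega^2-\omega^2}=A. \label{fourier}
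\end{equation}
The $k=1$ term reproduces Eq.~(\ref{KB}), with $[X]_1$ in place of $[x]_1$. If $g$ is an odd polynomial and $x$ is a trigonometric polynomial, both sums are finite and a step requires the solution of one algebraic equation. For $\omega=0$ the step is explicit, and is Duffing's iteration~\cite{Duffing,Stoker} normalized by the amplitude.

Start from $x_0=A\cos\tau$, and let $(x_n,\Omega_n)$ be the result of applying Eq.~(\ref{step}) to $x_{n-1}$. Put
\[
\gamma=\frac{F(A)}{Af(A)}\in(0,1),\qquad r_-=\inf_{0<x\le A}\frac{f(x)}x,\qquad r_+=\sup_{0<x\le A}\frac{f(x)}x .
\]
The main result of this paper is as follows.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\theta<1$ be any of the following numbers:}
\begin{enumerate}
\item[(a)] $(2-2\gamma)/(2-\gamma)$, \emph{which is always available;}
\item[(b)] $p/(p+1)$, \emph{if $p>0$ and $g(x)/x^p$ is nonincreasing on $(0,A]$;}
\item[(c)] $\Lambda/\omega^2$, \emph{if $g$ has Lipschitz constant $\Lambda<\omega^2$ on $[0,A]$.}
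\end{enumerate}
\emph{Let $D=\min\{\ln(\pi^2/8\gamma),\ \ln(r_+/r_-)\}$, where the second entry may be infinite. Then every step has a unique solution, and for all $n\ge1$,}
\begin{equation}
\left|\ln\frac{\Omega_n}{\Omega_*}\right|\le\frac12D\,\theta^n,\qquad
\max_\tau|x_n(\tau)-x_*(\tau)|\le AD\,\theta^n. \label{main}
\end{equation}
\medskip

The proof occupies the rest of this section. Replacing $x$ by $x/A$ and $f(x)$ by $f(Ax)/A$ changes none of the constants, so we set $A=1$. We use the variables
\[
w=1-x,\qquad W=1-X,\qquad \lambda=\Omega^{-2},\qquad \kappa=\omega\sqrt\lambda<1 .
\]
Let $\mathcal C$ be the set of convex $C^1$ functions $w$ on $[0,T]$ such that $w(T)=1$ and $w/\tau^2$ lies between two positive constants. This set is convex and contains $w_0=1-\cos\tau$. Its members are nondecreasing and satisfy
\begin{equation}
0\le w\le\tau/T,\qquad w\le\tau w'. \label{shape}
\end{equation}
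The solution of $y''+\kappa^2y=\phi$ with $y(0)=y'(0)=0$ is
\[
S[\phi](\tau)=\int_0^\tau K(\tau-s)\phi(s)\,ds,\qquad K(s)=\frac{\sin\kappa s}{\kappa},
\]
where $K(s)=s$ if $\kappa=0$. On $[0,T]$ the kernel is increasing and $0\le K(s)\le s$.

\emph{The step is well defined.} Let $w\in\mathcal C$. The initial conditions give $X=\cos\kappa\tau-\lambda S[g(x)]$, so the condition $X(T)=0$ reads
\begin{equation}
\lambda\int_0^TK(T-s)\,g(x(s))\,ds=\cos\kappa T. \label{root}
\end{equation}
Now $\lambda K(s)$ equals $\kappa\sin(\kappa s)/\omega^2$ if $\omega>0$, and $\lambda s$ if $\omega=0$. The left side of Eq.~(\ref{root}) therefore increases from zero, with positive derivative in $\lambda$. If $\omega>0$, the right side decreases from $1$ to $0$ as $\kappa$ goes from $0$ to $1$. If $\omega=0$, it is constant. In both cases there is exactly one root with $\kappa<1$, and it is simple.

The formula $W=\lambda S[\omega^2+g(x)]$ shows that $W$ increases, so $0\le W\le1$. Consequently
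\begin{equation}
W''=\lambda\left[\omega^2(1-W)+g(1-w)\right] \label{W}
\end{equation}
is nonnegative and nonincreasing, with initial value $M=\lambda f(1)$. The function $W/\tau^2=\int_0^1(1-y)W''(\tau y)\,dy$ thus decreases from $M/2$ to $1/T^2$, and $W\in\mathcal C$.

For the exact motion, $w_*=1-x_*$ satisfies $w_*''=\lambda_*f(x_*)$, and so belongs to $\mathcal C$ for the same reason. It also obeys Eq.~(\ref{KB}), whence $\Omega_*>\omega$. Thus $w_*$ is a fixed point of the step.

\emph{The basic inequality.} Assume for now that $g\in C^1[0,1]$. In this part and the next we use $g\ge0$, but not $g(0)=0$. For $0<\tau\le T$ define
\[
I=S[\lambda g'(x)w],\qquad J=S[W'']=W-\kappa^2S[W].
\]
Then $I\ge0$ and $0<J\le W$. We claim that
\begin{equation}
I\le\theta J. \label{IJ}
\end{equation}
By Eq.~(\ref{shape}) and the derivative of Eq.~(\ref{W}),
\[
\lambda g'(x)w\le\tau\lambda g'(x)w'=-\tau\,(W'''+\kappa^2W').
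\]
The function $Y=\tau W'-2W$ has $Y(0)=Y'(0)=0$ and satisfies
\[
Y''+\kappa^2Y=\tau(W'''+\kappa^2W')-2\kappa^2W .
\]
Applying $S$ gives $I\le-Y-2\kappa^2S[W]$, that is,
\begin{equation}
I\le2J-\tau W'. \label{key}
\end{equation}
Put $\varphi=\tau W'-W=\int_0^\tau sW''(s)\,ds$. We now treat the three choices of $\theta$.

(a) Since $W'(s)\le Ms$, we have $\varphi\ge M^{-1}\int_0^\tau W'W''ds=W'^2/2M$. Both $x(s)$ and $X(s)$ are at least $1-s/T$, so $W''(s)\ge\lambda f(1-s/T)$. This lower bound is nonincreasing in $s$. Its mean over $[0,\tau]$ is therefore at least its mean over $[0,T]$, which is $\lambda F(1)=\gamma M$. Hence $W'\ge\gamma M\tau$ and $\varphi\ge\gamma\tau W'/2$. It follows that
\[
\tau W'\ge\frac{W}{1-\gamma/2}\ge\frac{J}{1-\gamma/2},
\]
and Eq.~(\ref{key}) gives the claim.

(b) Here $xg'(x)\le pg(x)$. Moreover $\lambda g(x)\le W''$, $w(s)/x(s)\le s/(T-s)$ and $K(\tau-s)\le T-s$. Together these give $I\le p\varphi$. Equation~(\ref{key}) now yields
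\[
I\le2J-W-\varphi\le J-I/p,
\]
which is the claim.

(c) We have $I\le\lambda\Lambda S[s/T]$ and $J\ge\lambda\omega^2S[1-s/T]$. The functions $K(\tau-s)$ and $1-2s/T$ both decrease in $s$, and both have nonnegative mean on $[0,\tau]$. Chebyshev's integral inequality gives $S[1-2s/T]\ge0$, and the claim follows.

\emph{Contraction.} Write $\osc$ for the supremum minus the infimum over $(0,T]$. Hilbert's metric on $\mathcal C$ is
\[
d(w,\tilde w)=\osc\ln(\tilde w/w).
\]
We shall show that the outputs $(W,\lambda)$ and $(\tilde W,\tilde\lambda)$ of the step, applied to $w$ and $\tilde w$, satisfy
\begin{equation}
d(W,\tilde W)\le\theta\,d(w,\tilde w),\qquad |\ln(\tilde\lambda/\lambda)|\le\theta\,d(w,\tilde w). \label{contr}
\end{equation}
Join the inputs by $w_\xi=(1-\xi)w+\xi\tilde w$ with $0\le\xi\le1$. Let $\delta=\partial/\partial\xi$ and $u=\delta w_\xi/w_\xi$. In terms of $\varrho=\tilde w/w$ we have $u=(\varrho-1)/[1+\xi(\varrho-1)]$. This is increasing in $\varrho$, and its integral over $\xi$ is $\ln\varrho$. Therefore
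\begin{equation}
\int_0^1\osc u\,d\xi=d(w,\tilde w). \label{length}
\end{equation}

The root of Eq.~(\ref{root}) is simple, so the output is differentiable in $\xi$. Dropping the subscript $\xi$ and differentiating Eq.~(\ref{W}), we find
\[
\delta W''+\kappa^2\delta W=\frac{\delta\lambda}{\lambda}W''-\lambda g'(x)wu
\]
with zero initial data. Thus
\[
\delta W=J\left(\frac{\delta\lambda}\lambda-R\right),\qquad R=\frac{S[\lambda g'(x)wu]}{J}.
\]
Since $u(T)=0$, we have $\inf u\le0\le\sup u$. Equation~(\ref{IJ}) then gives $\theta\inf u\le R\le\theta\sup u$. The constraint $\delta W(T)=0$ fixes $\delta\lambda$, and we obtain
\[
\frac{\delta\lambda}{\lambda}=R(T),\qquad \frac{\delta W}{W}=\frac JW\,[R(T)-R(\tau)].
\]
The values of $R(T)-R(\tau)$ lie in an interval of length $\theta\osc u$ that contains zero. Multiplication by $J/W\in(0,1]$ maps this interval into itself. So both $\osc(\delta W/W)$ and $|\delta\lambda/\lambda|$ are at most $\theta\osc u$. Integrating over $\xi$ and using Eq.~(\ref{length}) proves Eq.~(\ref{contr}).

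If $g$ is merely continuous, extend it by the constant $g(1)$ to $x>1$ and put $g_j(x)=j\int_0^{1/j}g(x+y)\,dy$. These functions are $C^1$, nonnegative and nondecreasing, and they converge uniformly to $g$. They inherit the Lipschitz constant in (c). They also inherit (b), because for $y>0$
\[
\frac{g(x+y)}{x^p}=\frac{g(x+y)}{(x+y)^p}\left(1+\frac yx\right)^p
\]
is nonincreasing in $x$. The corresponding values of $\gamma$ converge. So do the roots of Eq.~(\ref{root}), by strict monotonicity, and hence the functions $W$ and $\tilde W$. Since $d$ is lower semicontinuous under pointwise convergence, Eq.~(\ref{contr}) holds in the limit.

\emph{The initial distance.} It remains to show that $d(w_0,w_*)\le D$. The function $T^2w_0/\tau^2$ ranges over $[1,\pi^2/8]$, and $T^2w_*/\tau^2$ ranges over $[1,\lambda_*f(1)T^2/2]$. Furthermore,
\[
1=\lambda_*\int_0^T(T-s)f(x_*)\,ds\ge\lambda_*T^2\int_0^1yf(y)\,dy\ge\tfrac12\lambda_*T^2F(1),
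\]
where we used $x_*\ge1-s/T$ and then Chebyshev's inequality. Thus $\lambda_*f(1)T^2/2\le1/\gamma$, which gives $d(w_0,w_*)\le\ln(\pi^2/8\gamma)$.

For the other bound, put $r=f(x_*)/x_*$. Then $w_*''+w_*=1+(\lambda_*r-1)x_*$, so
\[
w_*(\tau)=w_0(\tau)+\int_0^\tau\sin(\tau-s)\,(\lambda_*r-1)\,x_*\,ds .
\]
At $\tau=T$ the integral vanishes, which forces $\lambda_*r_-\le1\le\lambda_*r_+$. Using $0\le x_*\le1$, we get $\lambda_*r_-w_0\le w_*\le\lambda_*r_+w_0$. Hence $d(w_0,w_*)\le\ln(r_+/r_-)$.

Equation~(\ref{contr}) with $\tilde w=w_*$ now shows that $d(w_n,w_*)$ and $|\ln(\lambda_n/\lambda_*)|$ are at most $D\theta^n$. The functions $w_n$ and $w_*$ lie in $[0,1]$ and agree at $T$, so $|w_n-w_*|\le|\ln(w_n/w_*)|\le d(w_n,w_*)$. This completes the proof of Theorem~1. The same argument gives convergence from every starting profile in $\mathcal C$.

\section{Frequency of anharmonic oscillators}\label{sec:anh}

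Table~\ref{tab} lists the constants for several forces. For $f=x+\varepsilon x^p$ with $p\ge1$, put $\nu=\varepsilon A^{p-1}$. Then
\begin{equation}
\left|\ln\frac{\Omega_n}{\Omega_*}\right|\le\frac12\min\left\{\nu\,(p\nu)^n,\ \left(\frac p{p+1}\right)^{n}\ln\frac{\pi^2(p+1)}8\right\}. \label{both}
\end{equation}
The first entry shows that every step gains an order in $\varepsilon$. The second shows that the same sequence converges uniformly over all couplings and amplitudes.

\begin{table}
\caption{Admissible constants in Theorem~1. Each force is given for $x\ge0$ and continued as an odd function, and $\nu=\varepsilon A^{p-1}>0$. In the second and fourth rows $g$ is concave, so (b) holds with exponent $1$.}
\label{tab}
\begin{tabular}{lccc}
\hline
$f(x)$ & $\omega^2$ & $\theta$ & upper bound on $D$\\
\hline
$x+\varepsilon x^p$, \ $p\ge1$ & $1$ & $\min\{p\nu,\ p/(p+1)\}$ & $\min\{\ln(1+\nu),\ \ln[\pi^2(p+1)/8]\}$\\
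$x-\varepsilon x^p$, \ $p>1$, \ $p\nu\le1$ & $1-p\nu$ & $\min\{p\nu/(1-p\nu),\ 1/2\}$ & $-\ln(1-\nu)$\\
$x^p$, \ $p>0$ & $0$ & $p/(p+1)$ & $\ln[\pi^2(p+1)/8]$\\
$\sin x$, \ $A\le\pi/2$ & $\cos A$ & $\min\{\sec A-1,\ 1/2\}$ & $\ln(A/\sin A)$\\
$\max(x-b,0)$, \ $0\le b<A$ & $0$ & $2(A+b)/(3A+b)$ & $\ln[\pi^2A/(4A-4b)]$\\
\hline
\end{tabular}
\end{table}

An asymmetric convex well is handled by treating its two sides separately, a device used by Wu and Lim~\cite{WuLim}. Let the turning points be $A_+$ and $-A_-$, so that $F(A_+)=F(-A_-)$. The times spent in $x>0$ and in $x<0$ are half periods of the symmetric oscillators whose forces, for $x\ge0$, are $f(x)$ and $-f(-x)$. If their frequencies at the amplitudes $A_\pm$ are $\Omega^\pm$, then $2/\Omega_*=1/\Omega^++1/\Omega^-$. The logarithmic error of this harmonic mean is at most the larger of the two separate errors. In particular, the first two rows of Table~\ref{tab} cover the oscillators $\ddot x+x+\varepsilon x^{2\mu}=0$ of Ref.~\cite{CC} as long as $2\mu\varepsilon A_-^{2\mu-1}\le1$, that is, up to the inflection point of the potential.

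The factor $p/(p+1)$ approaches $1$ for steep potentials. The actual rate of convergence does not.

\medskip
\noindent\textbf{Theorem 2.} \emph{For $f=x+\varepsilon x^p$ and all $p\ge1$, $\varepsilon>0$ and $A>0$,}
\[
\limsup_{n\to\infty}|\Omega_n-\Omega_*|^{1/n}\le2(1-\ln2)<0.62 .
\]
\emph{The same bound holds for $\max_\tau|x_n-x_*|$.}
\medskip

To prove this, set $A=1$, so that $g=\nu x^p$. We use Chebyshev's inequality in the following form: multiplying a weight by a nonincreasing factor cannot raise the weighted mean of a nondecreasing function. The function $g'(x)w/g(x)=pw/x$ is nondecreasing in $s$. The factor $K(\tau-s)$, continued by zero for $s>\tau$, is nonincreasing. Since $J\ge S[\lambda g(x)]$, we get
\[
\frac IJ\le\Theta[w]:=\frac{p\int_0^Tx^{p-1}w\,ds}{\int_0^Tx^p\,ds}.
\]
In Eq.~(\ref{contr}) we may therefore replace $\theta$ by the maximum of $\Theta$ on the segment joining the two inputs. The functional $\Theta$ is continuous under uniform convergence, and $w_n\to w_*$ by Theorem~1. So it suffices to bound $\Theta[w_*]$.

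On the exact orbit $ds$ is proportional to $|dx|/\sqrt{F(1)-F(x)}$, and
\[
F(1)-F(x)=(1-x^{p+1})\left[\frac\nu{p+1}+\frac{1-x^2}{2(1-x^{p+1})}\right].
\]
The bracket is nonincreasing in $x$, because $1-x^2$ is a concave function of $y=x^{p+1}$ that vanishes at $y=1$. Its inverse square root is thus nonincreasing in $s$, and removing it from the weight can only raise the mean. With $h=1/(p+1)$, the substitution $y=x^{p+1}$ then gives
\[
\Theta[w_*]\le\frac p2\int_0^1\frac{y^{-h}-1}{\sqrt{1-y}}\,dy .
\]
The Taylor coefficients of $(1-y)^{-1/2}$ are positive, and for every integer $j\ge0$,
\[
p\int_0^1(y^{-h}-1)\,y^jdy=\frac{1-h}{(j+1)(j+1-h)}\le\frac1{(j+1)^2}=\int_0^1(-\ln y)\,y^jdy .
\]
Hence $\Theta[w_*]\le\frac12\int_0^1(-\ln y)(1-y)^{-1/2}dy=2(1-\ln2)$, which proves Theorem~2.

For comparison, the series of Ref.~\cite{AF} is governed by the ratio $(R_M-R_m)/(R_M+R_m)$, where $R_M$ and $R_m$ are the extreme values of $[F(A)-F(x)]/(A^2-x^2)$. At strong coupling this ratio tends to $(p-1)/(p+3)$, which approaches $1$ as $p$ grows. A step of our iteration does, however, cost more than a term of that series.

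We now return to weak nonlinearity. Let $f=x+\varepsilon q(x)$ for $x\ge0$, where $q$ is a polynomial with $q(0)=0$. Take $\omega^2=1-\ell\varepsilon$ and $g=\varepsilon[q(x)+\ell x]$, with $\ell$ fixed so that $g$ increases on an interval slightly larger than $[0,A]$. Then $\theta$ and $D$ are $\mathcal O(\varepsilon)$, so the errors in Eq.~(\ref{main}) are $\mathcal O(\varepsilon^{n+1})$. The order of the frequency can be doubled without further steps, by the familiar mechanism behind the $2n+1$ theorem of variational perturbation theory~\cite{Gonze}. Define the Jacobi--Maupertuis action of a waveform by
\[
\mathcal A[x]=\frac2\pi\sqrt{PU},\qquad P=\int_0^Tx'^2\,d\tau,\qquad U=2\int_0^T[F(A)-F(x)]\,d\tau .
\]

\medskip
\noindent\textbf{Corollary.} \emph{The frequency $\hat\Omega_n=f(A)\big/\partial_A\mathcal A[x_n]$ satisfies $\hat\Omega_n=\Omega_*+\mathcal O(\varepsilon^{2n+2})$.}
\medskip

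Indeed, energy conservation gives $P=\lambda_*U$ at $x_*$, and shows that $\mathcal A[x_*]$ is the action variable of the orbit. Thus $\partial_A\mathcal A[x_*]=f(A)/\Omega_*$. For variations about $x_*$ that vanish at $0$ and $T$,
\[
\delta(PU)=2(\lambda_*U-P)\int_0^Tf(x_*)\,\delta x\,d\tau=0,
\]
so $\mathcal A$ is stationary at $x_*$.

At $\varepsilon=0$, Eq.~(\ref{root}) has the simple root $\lambda=1$, and the exact solution crosses zero transversally. By the implicit function theorem, $x_n$ and $x_*$ are analytic in $(A,\varepsilon)$ near $\varepsilon=0$, with values in $C^1[0,T]$. By Theorem~1 their Taylor coefficients agree through order $\varepsilon^n$. Stationarity then shows that the analytic function $\mathcal A[x_n]-\mathcal A[x_*]$ is divisible by $\varepsilon^{2n+2}$. The same is true of its derivative with respect to $A$, and the corollary follows. The argument also allows $x_n$ to be truncated after order $\varepsilon^n$.

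\section{Frequency of Duffing oscillator}

For $f=x+\varepsilon x^3$ and $\nu=\varepsilon A^2$, the first step of Eq.~(\ref{fourier}) is
\[
\frac{3\nu}{4(\Omega_1^2-1)}+\frac{\nu}{4(9\Omega_1^2-1)}=1,\qquad x_1=A[(1-b)\cos\tau+b\cos3\tau],
\]
where $b=\nu/[4(9\Omega_1^2-1)]=\nu/32+\mathcal O(\nu^2)$. Substitution in the action gives
\[
\mathcal A[x_1]=\frac{A^2}2\left[1+\frac{5\nu}{16}-\frac{13\nu^2}{256}+\frac{141\nu^3}{8192}+\mathcal O(\nu^4)\right],
\]
and hence
\[
\hat\Omega_1=1+\frac{3\nu}8-\frac{21\nu^2}{256}+\frac{81\nu^3}{2048}+\mathcal O(\nu^4).
\]
A single correction of the waveform thus reproduces the known expansion through third order. The second order coefficient $-15/256$ of Ref.~\cite{CC} is recovered on expressing $A$ through the fundamental $a=A(1-b)$.

For this oscillator the counterterm may also be left on the old waveform, as it is in Refs.~\cite{CC,Mickens87}.

\medskip
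\noindent\textbf{Theorem 3.} \emph{Let $f=x+\varepsilon x^3$, with any $\varepsilon>0$ and $A>0$. Start the explicit recursion of Eqs.~(\ref{KB}) and (\ref{explicit}) from $A\cos\tau$, and impose $X(0)=A$. Then the frequencies converge to $\Omega_*$ and the waveforms converge to $x_*$ in $L^2$. The errors after $n$ steps are $\mathcal O\big((0.81\beta)^n\big)$, where $\beta=\nu/(1+\nu)$.}
\medskip

Set $A=1$, and write $a_k=[x]_k$, $c_k=[x^3]_k$ and $m=c_1/a_1$. The recursion is
\[
\Omega^2=1+\nu m,\qquad [X]_k=\frac{\nu\,(c_k-ma_k)}{(1+\nu m)(k^2-1)}\quad(k\ge3),\qquad [X]_1=1-\sum_{k\ge3}[X]_k .
\]
Let $\mathcal S$ be the convex set of waveforms with $a_k\ge0$, $\sum a_k=1$ and $a_1\ge0.93$. It contains $\cos\tau$. On $\mathcal S$ the $c_k$ are nonnegative and sum to $1$. Keeping only some terms in the expansion of $x^3$ gives $c_1\ge\frac34a_1^3$, and $c_k\ge\frac32a_1^2a_k$ for $k\ge3$. Hence
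\[
0.648<m\le1/a_1<\tfrac32a_1^2,
\]
and $c_k-ma_k\ge0$ for $k\ge3$. These numbers sum to $1-m$, so $m\le1$ and
\[
0\le[X]_k\le\frac{1-m}{m(k^2-1)},\qquad \sum_{k\ge3}[X]_k\le\frac{1-m}{8m}<0.07 .
\]
The recursion therefore maps $\mathcal S$ into itself.

Let $\|\cdot\|$ be the $\ell^2$ norm of the Fourier coefficients, and put $H=f(x)/\Omega^2$. Then $[H]_1=a_1$, and $[X]_k=[H-x]_k/(k^2-1)$ for $k\ge3$. Differentiation along a segment in $\mathcal S$ gives
\[
z:=\delta(H-x)=y-\frac{[y]_1}{a_1}H,\qquad y=\frac{\nu(3x^2-m)}{1+\nu m}\,\delta x .
\]
We estimate the passage from $\delta x$ to $\delta X$ in three stages. First, $|x|\le1$ gives
\[
\|y\|\le\beta\,\frac{3-m}m\,\|\delta x\|\le3.63\,\beta\|\delta x\| .
\]
Second, the coefficients of $H$ are nonnegative and their sum is at most $1/m$. The harmonics of $H/a_1$ with $k\ge3$ therefore have norm at most $1/(ma_1)-1<0.661$. Since $[z]_1=0$, the Cauchy--Schwarz inequality gives
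\[
\|z\|\le\sqrt{1+0.661^2}\,\|y\|\le1.2\|y\| .
\]
Third, $[\delta X]_k=[z]_k/(k^2-1)$ for $k\ge3$, and $[\delta X]_1$ is minus the sum of these. The sum of $(k^2-1)^{-2}$ over odd $k\ge3$ is $(\pi^2-9)/48$, so
\[
\|\delta X\|\le\left(\frac1{64}+\frac{\pi^2-9}{48}\right)^{1/2}\|z\|\le0.184\|z\| .
\]
The product of the three factors is less than $0.81\beta$, so the recursion is a contraction on $\mathcal S$.

The iterates thus converge in $\ell^2$. The bound on $[X]_k$ upgrades this to convergence in $\ell^1$, so the limit is a fixed point in $\mathcal S$. It solves $\Omega^2x''+f(x)=0$ with $x(0)=1$ and $x'(0)=0$. Its least period is $2\pi$ because $a_1\ne0$, so it is $x_*$. Finally, $m$ is a Lipschitz function on $\mathcal S$, and the frequencies converge at the same rate. This proves Theorem~3.

\section{Conclusion}

Equivalent linearization, in the form of Eq.~(\ref{step}), is a convergent method for every convex potential, including those with no linear term and those with kinks in the force. One sequence of approximations reproduces the perturbation series order by order and also converges, with explicit error bounds, at arbitrarily strong coupling. For the oscillators $\ddot x+x+\varepsilon x^p=0$ with $p$ odd, the asymptotic rate is bounded away from $1$ uniformly in both the coupling and the exponent.

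The results have definite limits. Theorem~1 uses the monotonicity of the force, so it does not reach orbits that pass an inflection point of the potential, nor limit cycles such as that of the van der Pol oscillator. Convergence of the fully explicit recursion at all amplitudes is proved here only for the cubic nonlinearity. We do not claim that the contraction factors are optimal.

\end{document}
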